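\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Closed Formulae for Weil Representations of Arbitrary Genus over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $D$ be a finite quadratic module, for instance the discriminant form $M^{*}/M$ of an even lattice $M$. The space $\C[D]$ carries the \emph{Weil representation} of $Mp_{2}(\Z)$, which governs the theta series of the cosets of $M$. Siegel and Hilbert theta series lead in the same way to representations on $\C[D^{g}]$ of covers of $Sp_{2g}(\OO_{K})$, where $\OO_{K}$ is the ring of integers of a number field $K$. These representations, all instances of the construction in \cite{W}, are specified by their values on a few simple matrices, and one would like to write down the operator attached to an arbitrary matrix. The support and the absolute value of its coefficients are not hard to find. The difficulty lies in a root of unity.

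For $g=1$ and $K=\Q$ this root of unity appears as a Gauss sum in \cite{Sn}, and it is evaluated in \cite{Sche} and \cite{Str}. Theorem 6.1 of Zemel's paper \cite{Z} derives the closed formula from the Weil representations over the fields $\Q_{p}$. That paper proposes two extensions, to number fields and to larger symplectic groups. For the first it reduces the local operators to unevaluated Gauss sums. For the second it conjectures that the representation $\rho_{M}$ attached to $M$ extends to a double cover of $Sp(M\times M)$.

Finite quadratic modules over number fields and their Weil representations of genus one are developed in \cite{Boy}. Such a module need not come from a lattice. The preprint \cite{BS}, which we have not seen, concerns explicit formulae for $SL_{2}$, and may overlap with the case $g=1$ of our results. In higher genus over $\Z$, the multiplier of the symplectic theta function is studied in \cite{LV}, \cite{Sta}, \cite{Sty}, and \cite{Wan}. For general $D$ over $\Z$ the closest work is that on Abelian invariants of 3-manifolds (\cite{D1}, \cite{DT}, and the manuscript \cite{D2}), which is phrased in terms of Gauss sums of tensor products with linking forms. The idea that such a tensor product controls the root of unity is due to these authors.

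\smallskip

In this paper we carry out both extensions and settle the conjecture. Our main result, Theorem \ref{main}, is a closed formula for the Weil representation of \emph{every} finite quadratic module, over \emph{every} number field, in \emph{every} genus, at \emph{every} matrix $A=\mat{a}{b}{c}{d}$. The block $c$ may be singular, the prime 2 may ramify, and $D$ need not come from a lattice. The root of unity is a product of local factors which, apart from an explicit correction at the primes over 2, are
\[\prod_{0\leq k<j}\overline{\gamma(M_{j}\otimes N_{k})}.\]
Here $\gamma$ is the Weil index, the $M_{j}$ are Jordan components depending only on $D$, and the $N_{k}$ are Jordan components depending only on $A$. Each factor is expressed through residue symbols and oddities, so that no Gauss sum is left to be evaluated. For $g=1$ and $K=\Q$ this is the formula of \cite{Z}.

For an arbitrary $\Z$-lattice $M$, even or odd, we also give a closed formula on the largest subgroup of $Sp(M\times M)$ whose local Weil operators preserve $\C[M^{*}/M]$ (Theorem \ref{theta}). The conjecture itself is false in general. For even $M$, an extension of $\rho_{M}$ which is compatible with the Heisenberg group exists if and only if the determinant of $M$ is odd or all the inner products in $M$ are even (Theorem \ref{conj}), and in both cases we have a closed formula for it. For the root lattice $E_{7}$ there is no extension of any kind (Proposition \ref{E7}). The obstruction is related to the non-splitting of Clifford groups established in \cite{Ga} and \cite{KT}, but those results do not imply ours, since a representation of $Sp(M\times M)$ need not factor through its action on $D\times D$.

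\smallskip

We follow \cite{Z} in working prime by prime, inside the Schwartz space of a local field, with the normalizations of \cite{Ra}. The Heisenberg group determines the operator of $A$ from a single coefficient. This coefficient is a Gauss integral for the form ``$ac^{-1}$'' on the image of $c$, and a Jordan decomposition of this form evaluates it. When $A$ acts on a tensor product, the contributions of $D$ and of $A$ separate, and the sign which remains turns out to be the one that splits the metaplectic cover at the odd primes.

There are 6 sections. Section \ref{Pre} collects the facts on Weil indices and evaluates the Gauss integral. Section \ref{Loc} computes the local operators. Section \ref{Jor} introduces the Jordan components of a symplectic matrix, and Section \ref{Glob} proves the main formula. Section \ref{Theta} treats subgroups of $Sp(M\times M)$, and Section \ref{Full} deals with the conjecture.

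\section{Quadratic Modules and Weil Indices \label{Pre}}

In this section we fix the local notation, and compute the only integral that we shall need.

\medskip

Set $\e(z)=e^{2\pi iz}$ and $\zeta_{8}=\e(\frac{1}{8})$, and let $\chi_{p}$ be the character of $\Q_{p}/\Z_{p}$ which agrees with $\e$ on $\Z[\frac{1}{p}]$. Let $F$ be a finite extension of $\Q_{p}$, with ring of integers $\OO$, uniformizer $\pi$, and valuation $v$. Choose a generator $\partial$ of the different ($\partial=1$ if $F=\Q_{p}$), and put $\lambda(t)=\chi_{p}(\Tr(t/\partial))$. Then $\lambda(t\OO)=1$ exactly when $t\in\OO$.

A \emph{bilinear module} is a free $\OO$-module $P$ of finite rank with an $F$-valued symmetric bilinear form, possibly degenerate. We write $z^{2}=(z,z)$, $P_{F}=P\otimes F$, and $P^{*}=\{z\in P_{F}\,|\,(z,P)\subseteq\OO\}$. We call $P$ \emph{integral} if $P\subseteq P^{*}$, \emph{even} if $z^{2}\in2\OO$ for all $z\in P$, and \emph{$\pi^{j}$-modular} if $P^{*}=\pi^{-j}P$. Every bilinear module has a \emph{Jordan decomposition}, as the orthogonal sum of its radical and of $\pi^{j}$-modular modules with distinct $j\in\Z$ (\cite[\S91]{O}). A \emph{lattice} $L$ is a non-degenerate integral bilinear module, and $D_{L}=L^{*}/L$.

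A \emph{finite quadratic module} over $\OO$ is a finite module $D$ with a map $q:D\to F/\OO$ such that $q(t\delta)=t^{2}q(\delta)$ and $(\beta,\delta)=q(\beta+\delta)-q(\beta)-q(\delta)$ is $\OO$-bilinear and non-degenerate. An example is $D_{M}$ for an even lattice $M$, with $q(\delta)=\frac{\delta^{2}}{2}$. Locally there are no others (compare \cite{Wal}).

\begin{lem}\label{lift}
Every finite quadratic module $D$ over $\OO$ is $D_{M}$ for some even lattice $M$. If $p=2$ then the rank of any such $M$ has the parity of $\dim D/\pi D$.
\end{lem}

\begin{proof}
Take a surjection $\OO^{m}\to D$ with $m$ minimal, so that its kernel $M$ lies in $\pi\OO^{m}$. Lift $q$ to an $F$-valued quadratic form on $\OO^{m}$ by lifting its coefficients. Then $M$ is even and $(M,\OO^{m})\subseteq\OO$. If $z\in M$ and $(z,\OO^{m})\subseteq\pi\OO$ then $z/\pi\in\OO^{m}$ maps to the radical of $D$, so that $z\in\pi M$. Hence the pairing between $M$ and $\OO^{m}$ is perfect, and $M^{*}=\OO^{m}$. For any $M$ with $D_{M}=D$, the rank exceeds $\dim D/\pi D$ by the rank of the unimodular Jordan component. If $p=2$ then this component is alternating modulo $\pi$, so its rank is even.
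\end{proof}

For a non-degenerate space $V$, the integral of $\lambda(\frac{z^{2}}{2})$ over any sufficiently large compact open submodule is a positive multiple of an eighth root of unity $\gamma(V)$, the \emph{Weil index} (\cite[\S27]{W}). We write $\gamma(P)$ for $\gamma(P_{F})$. For an even lattice $M$ with $D_{M}=D$ it equals $\gamma(D)=|D|^{-1/2}\sum_{\delta\in D}\lambda(q(\delta))$. The Weil index is multiplicative in orthogonal sums, and so it extends to virtual spaces. With $(s,t)_{F}$ the Hilbert symbol, one has $\gamma(\langle st\rangle)\gamma(\langle1\rangle)=\gamma(\langle s\rangle)\gamma(\langle t\rangle)(s,t)_{F}$ by \cite[\S28]{W}. Diagonalizing, we get for virtual spaces $V$ and $W$ of dimensions $m$ and $n$ that
\begin{equation}\label{tensor}
\gamma(V\otimes W)=\gamma(V)^{n}\gamma(W)^{m}\gamma(\langle1\rangle)^{-mn}(\det V,\det W)_{F}.
\end{equation}

We recall the classical values. Let $P$ be $\pi^{j}$-modular of rank $n$, and let $u$ be the unit $\pi^{-jn}\det P$. If $p$ is odd then
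\begin{equation}\label{oddval}
\gamma(P)=1\quad(j\text{ even}),\qquad\gamma(P)=\kappa(P)\mathfrak{g}^{n}\quad(j\text{ odd}),
\end{equation}
where $\kappa(P)=\big(\frac{u}{\pi}\big)$ is the quadratic residue symbol and $\mathfrak{g}=\gamma(\langle\pi\rangle)$. If the residue field has $p^{f}$ elements and $\lambda(\frac{z}{2\pi})=\e(\mathrm{tr}(sz)/p)$ on it, then the Hasse--Davenport relation gives $\mathfrak{g}=\big(\frac{s}{\pi}\big)(-1)^{f-1}\varepsilon_{p}^{f}$, with $\varepsilon_{p}=1$ or $i$ according as $p\equiv1$ or $3$ modulo 4. For $F=\Q_{p}$ and $\pi=p$ this is $\zeta_{8}^{1-p}$. For $F=\Q_{2}$ and $\pi=2$ we have (see Proposition 3.1 of \cite{Z})
\begin{equation}\label{twoval}
\gamma(P)=\kappa(P)^{j}\zeta_{8}^{t(P)},
\end{equation}
where $\kappa(P)=\big(\frac{2}{u}\big)$. The \emph{oddity} $t(P)$ is 0 if the unimodular form $2^{-j}(\cdot,\cdot)$ is even, and otherwise it is the trace of a diagonal Gram matrix of that form. Over an extension of $\Q_{2}$, the index $\gamma(P)$ is by definition that of the $\Q_{2}$-valued form $\Tr((\cdot,\cdot)/\partial)$, so that Eq. \eqref{twoval} evaluates it as well.

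The next lemma is a local relative of the formula of van der Blij \cite{Bl}.

\begin{lem}\label{gauss}
Let $P=P'\oplus P''$ be an orthogonal sum of bilinear modules, with $P'^{*}\subseteq P'$ and $P''$ integral, and take $\eta=\eta'+\eta''\in P'_{F}\oplus P''_{F}$. The integral $\int_{\eta+P}\lambda(\frac{z^{2}}{2})dz$ is non-zero if and only if
\begin{equation}\label{wu}
\lambda\big(\tfrac{z^{2}}{2}+(\eta,z)\big)=1\qquad\text{for all }z\in P'^{*}\oplus P''.
\end{equation}
In this case it is a positive multiple of $\gamma(P')\lambda\big(\frac{(\eta'')^{2}}{2}\big)$.
\end{lem}

\begin{proof}
The integral is a product of two integrals. On $P''$ the left hand side of Eq. \eqref{wu} is a character, which proves the lemma for the second factor. In the first factor, translation by $z\in P'^{*}$ preserves $\eta'+P'$ and multiplies the integrand by the constant $\lambda(\frac{z^{2}}{2}+(\eta',z))$. So the integral vanishes unless all these constants are 1, a condition which holds for at most one coset $\eta'+P'$. The sum of the integrals over all the cosets is a positive multiple of $\gamma(P')$. Hence such a coset exists, and its integral is the whole sum.
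\end{proof}

Any Jordan decomposition provides such a splitting of $P$. The unimodular component may be put in either summand.

\section{The Local Operators \label{Loc}}

In this section we compute the Weil operator of every symplectic transformation which preserves the space $\C[D_{L}]$, for an even or odd lattice $L$.

\medskip

Let $X$ be a non-degenerate space over $F$, and let $Sp(X\times X)$ be the group of the alternating form $\langle(x,y),(x',y')\rangle=(x,y')-(y,x')$. We write its elements as matrices $A=\mat{a}{b}{c}{d}$ over $End(X)$, acting on columns. With $*$ denoting adjoints, we have $A^{-1}=\mat{d^{*}}{-b^{*}}{-c^{*}}{a^{*}}$. The Heisenberg operators on the Schwartz space of $X$ are
\[U(x,y)\Phi(z)=\lambda\big((x,z)-\tfrac{(x,y)}{2}\big)\Phi(z-y),\]
and the Weil operator of $A$ is
\begin{multline}\label{rao}
\rr(A)\Phi(z)=\int_{X/\ker c^{*}}\Phi(a^{*}z+c^{*}y)\\
\times\lambda\Big(\frac{(a^{*}z,b^{*}z)}{2}+(b^{*}z,c^{*}y)+\frac{(c^{*}y,d^{*}y)}{2}\Big)dy.
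\end{multline}
We use the following results from Sections 3 and 4 of \cite{Ra}. There is a unique Haar measure for which $\rr(A)$ is unitary, and with this choice
\begin{equation}\label{leray}
\rr(A)U(w)\rr(A)^{-1}=U(Aw),\qquad\rr(A)\rr(B)=\gamma\big(\ell(A,B)\big)\rr(AB).
\end{equation}
The space $\ell(A,B)$, the Leray invariant, is independent of $\lambda$ and compatible with field extensions, and $\ell(A,A^{-1})=0$. All this holds for any non-trivial character, and also over $\R$ and $\C$. Over $\R$ we take the character $\e$, so that $\gamma(V)=\zeta_{8}^{\sgn V}$. Over $\C$ all the Weil indices are 1.

Let $L$ be a lattice with $L_{F}=X$, and put $D=D_{L}$. We identify the basis element $e_{\delta}$ of $\C[D]$ with the characteristic function of $\delta+L$. Then
\begin{equation}\label{heis}
U(x,y)e_{\delta}=\lambda\big((x,\delta)+\tfrac{(x,y)}{2}\big)e_{\delta+y}\qquad(x,y\in L^{*}).
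\end{equation}
The \emph{theta group} $\Theta(L)$ consists of those $A$ which preserve $L\times L$ as well as the sign $\lambda\big(\frac{(x,y)}{2}\big)$ attached to its elements. The space $\C[D]$ is the joint eigenspace on which every $U(w)$ with $w\in L\times L$ acts by this sign, and no other $U(w)$ acts on it as a scalar. Hence $\rr(A)$ preserves $\C[D]$ if and only if $A\in\Theta(L)$. In this case the blocks of $A$ and their adjoints preserve $L$ and $L^{*}$, and so they act on $D$.

Since $a^{*}c=c^{*}a$, the formulae
\[B_{A}(cy,cy')=(ay,cy'),\qquad Q_{A}(z)=\tfrac{1}{2}B_{A}(z,z)\]
define a symmetric bilinear form and a quadratic form on $cX$. Let $P_{A}$ be the module $L\cap cX$ with the form $B_{A}$, and split it as $P'\oplus P''$ as in Lemma \ref{gauss}.

\begin{thm}\label{local}
Let $A\in\Theta(L)$. There is a vector $\eta\in L^{*}\cap cX$ which satisfies Eq. \eqref{wu} for the form $B_{A}$. For any such $\eta$, the operator $\rr(A)$ acts on $\C[D]$ as $\gamma(P')\lambda(Q_{A}(\eta''))R_{A,\eta}$, where $R_{A,\eta}e_{\delta}$ is
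\[\frac{1}{\sqrt{|cD|}}\sum_{\beta\in\eta+cD}\lambda\Big(\frac{(a\alpha,c\alpha)}{2}+(a\alpha,\eta)+(b\delta,\beta)+\frac{(b\delta,d\delta)}{2}\Big)e_{\beta+d\delta}.\]
Here $\alpha$ is any solution of $\beta=\eta+c\alpha$ in $D$.
\end{thm}

\begin{proof}
Write $\rr(A)e_{0}=\sum_{\beta}f(\beta)e_{\beta}$. The adjoint of $\rr(A)$ is $\rr(A^{-1})$, so that $f(\beta)$ is the complex conjugate of the value of $\rr(A^{-1})e_{\beta}$ at 0. Eq. \eqref{rao} thus gives
\[f(\beta)=\int_{(\beta+L)\cap cX}\lambda(Q_{A}(z))dz\]
for some Haar measure on $cX$. The domain of integration is empty unless $\beta$ has a representative $\eta\in L^{*}\cap cX$, and then it is $\eta+P_{A}$. As $f\neq0$, Lemma \ref{gauss} shows that a vector $\eta$ as in the statement exists, and that for any such vector $f(\eta)$ is a positive multiple of $\gamma(P')\lambda(Q_{A}(\eta''))$.

For $\alpha\in L^{*}$ the operator $U(\alpha,0)$ fixes $e_{0}$. Hence $U(a\alpha,c\alpha)$ fixes $\rr(A)e_{0}$, which by Eq. \eqref{heis} means that
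\begin{equation}\label{shift}
f(\beta+c\alpha)=\lambda\big(\tfrac{(a\alpha,c\alpha)}{2}+(a\alpha,\beta)\big)f(\beta).
\end{equation}
Suppose that $f(\beta)\neq0$, and take $\nu\in D$ with $c^{*}\nu=0$. The relations $cd^{*}=dc^{*}$ and $ad^{*}-bc^{*}=1$ show that $\alpha=d^{*}\nu$ satisfies $c\alpha=0$ and $a\alpha=\nu$ in $D$. Applying Eq. \eqref{shift} to $\beta$ and to $\eta$, we get $\lambda((\nu,\beta-\eta))=1$. So $\beta-\eta$ is orthogonal to the kernel of $c^{*}$ on $D$, that is, it lies in $cD$.

The support of $f$ is therefore $\eta+cD$. On it $|f|$ is constant, and equal to $|cD|^{-1/2}$ by unitarity. Together with Eq. \eqref{shift} this proves the formula for $\delta=0$, including its independence of $\alpha$. The general case follows from $\rr(A)e_{\delta}=\rr(A)U(0,\delta)e_{0}=U(b\delta,d\delta)\rr(A)e_{0}$.
\end{proof}

\section{Jordan Components of a Symplectic Matrix \label{Jor}}

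In this section we apply Theorem \ref{local} to $Sp_{2g}(\OO)$, and separate the invariants of the matrix from those of the lattice.

\medskip

Let $A\in Sp_{2g}(F)$, and let $r=r(A)$ be the rank of $c$. Write $A=A_{1}S_{r}A_{2}$, where $A_{i}=\mat{a_{i}}{b_{i}}{0}{d_{i}}$ and $S_{r}$ acts as $\mat{0}{-1}{1}{0}$ on the first $r$ hyperbolic planes and trivially on the others. By Lemma 5.1 of \cite{Ra}, $x(A)=\det(a_{1}a_{2})$ is well-defined modulo squares. To compute it, choose $r$ independent columns of $c$, put them in place of the corresponding columns of $d$, and take the determinant. Indeed, the part of top degree of the polynomial $\det(c\tau+d)$ in the symmetric matrix $\tau$ is $\det(a_{1}a_{2})^{-1}\det(E\tau E^{t})$, where $E$ consists of the first $r$ rows of $a_{2}$. These rows span the row space of $c$, and the rule follows by comparing coefficients for diagonal $\tau$.

Define the virtual space $\mu(A)=\langle x(A)\rangle+(r-1)\langle1\rangle$. For a non-degenerate space $V$ of dimension $m$, let $A$ act on $X\times X$ with $X=V\otimes F^{g}$, and set
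\[\omega_{V}(A)=\overline{\gamma(V\otimes\mu(A))}\,\rr(A).\]
Then
\begin{equation}\label{cocycle}
\omega_{V}(A)\omega_{V}(B)=\sigma_{F}(A,B)^{m}\omega_{V}(AB),
\end{equation}
where $\sigma_{F}$ is a cocycle with values $\pm1$ which depends neither on $V$ nor on $\lambda$. For $V=\langle1\rangle$ and any character this is Theorem 5.3 of \cite{Ra}. The general case follows, since an orthogonal basis of $V$ presents $\omega_{V}$ as a tensor product of $m$ such operators. The group $Mp_{2g}(F)$ consists of the pairs $(A,\theta)$ with $\theta=\pm1$, multiplied by means of $\sigma_{F}$.

\smallskip

Now let $A\in Sp_{2g}(\OO)$, and let $N_{A}$ be the module $\OO^{g}\cap cF^{g}$ with the form $B_{A}(cy,cy')=(ay)^{t}cy'$. When $c$ is non-singular, this is $\OO^{g}$ with the Gram matrix $ac^{-1}$. Choose an orthogonal decomposition
\[N_{A}=N_{+}\oplus\bigoplus_{k\geq1}N_{k},\]
in which $N_{+}$ is integral of rank $n_{0}$ and $N_{k}$ is $\pi^{-k}$-modular of rank $n_{k}$.

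\begin{lem}\label{unit}
For $k\geq0$, the number of elementary divisors of $c$ which equal $\pi^{k}$ is $n_{k}$. The valuation of $x(A)\prod_{k\geq1}\det N_{k}$ is even.
\end{lem}

\begin{proof}
We claim that $N_{A}\cap N_{A}^{*}=c\OO^{g}$. The inclusion $\supseteq$ is clear. If $cy\in N_{A}\cap N_{A}^{*}$ then $ay$ has integral dot products with the primitive submodule $N_{A}$ of $\OO^{g}$, so that $ay\in\OO^{g}+\ker c^{t}$. As in the proof of Theorem \ref{local} we have $\ker c^{t}\subseteq a\ker c$. We may thus change $y$ modulo $\ker c$ to make $ay$ integral, and then $y=d^{t}ay-b^{t}cy$ is integral too. This proves the claim. The torsion submodule $N_{A}/c\OO^{g}$ of the cokernel of $c$ is therefore $\bigoplus_{k}(\OO/\pi^{k})^{n_{k}}$, which gives the first assertion.

It remains to show that $v(x(A))\equiv\sum_{k}kn_{k}$ modulo 2. Multiplying $A$ on both sides by block diagonal elements of $Sp_{2g}(\OO)$, we may assume that $c=\mat{c_{1}}{0}{0}{0}$ with $c_{1}$ non-singular. The symmetry of $cd^{t}$ forces $d=\mat{*}{*}{0}{d_{4}}$, and $\det d_{4}$ is a unit since $A$ is invertible modulo $\pi$. The congruence follows from $x(A)=\det c_{1}\det d_{4}$.
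\end{proof}

Let $u$ be a unit in the square class of $x(A)\prod_{k\geq1}\det N_{k}$. We complete the list of the $N_{k}$ by the virtual unimodular lattice
\[N_{0}=\langle u\rangle+(n_{0}-1)\langle1\rangle.\]
It has rank $n_{0}$ and determinant $u$, and over $\Z_{2}$ its oddity is $u+n_{0}-1$. It may be non-trivial even when $n_{0}=0$. We call the $N_{k}$ with $k\geq0$ the \emph{Jordan components of $A$}. We also need the Hasse invariant
\[h(A)=\prod_{i<l}(s_{i},s_{l})_{F},\qquad\text{where}\quad\langle s_{1},s_{2},\ldots\rangle\cong\langle u\rangle\oplus\bigoplus_{k\geq1}(N_{k})_{F}.\]
For $p=2$ these objects may depend on the chosen decomposition, and any choice will do. As an example, take $g=1$. If $v(c)=k\geq1$ then $N_{k}=\langle a/c\rangle$, $N_{0}=\langle a\rangle-\langle1\rangle$, and $h(A)=(a,-c)_{F}$. If $c$ is a unit then $N_{0}=\langle c\rangle$, and if $c=0$ then $N_{0}=\langle d\rangle-\langle1\rangle$. In the last two cases $h(A)=1$.

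\smallskip

Let $M=\bigoplus_{j\geq0}M_{j}$ be an even lattice of rank $m$, with $M_{j}$ being $\pi^{j}$-modular of rank $m_{j}$. Put $V=M_{F}$, $D=D_{M}$, and $L=M\otimes\OO^{g}$, so that $D_{L}=D^{g}$. For $x$ and $y$ in $L$ the difference
\[(ax+by,cx+dy)-(x,y)=(ax,cx)+(by,dy)+2(by,cx)\]
lies in $2\OO$, because $M$ is even and $a^{t}c$ and $b^{t}d$ are symmetric. Hence $A\in\Theta(L)$, and the bilinear module $P_{A}$ is $M\otimes N_{A}$.

For $j\geq0$ and $k\geq1$, the module $\pi^{\max\{0,k-j\}}(M_{j}\otimes N_{k})$ is $\pi^{|j-k|}$-modular, so that $\lambda\circ Q_{A}$ is a character on it. We can therefore solve the linear conditions
\begin{equation}\label{etajk}
\lambda\big(Q_{A}(z)+B_{A}(\eta_{jk},z)\big)=1\qquad\text{for all }z\in\pi^{\max\{0,k-j\}}(M_{j}\otimes N_{k})
\end{equation}
for a vector $\eta_{jk}\in(M_{j}\otimes N_{k})_{F}$. If $|j-k|\geq v(2)$ then the module is even, and we take $\eta_{jk}=0$. In particular all these vectors vanish for odd $p$. They generalize the element $x_{c}$ of \cite{Sche}.

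\begin{prop}\label{sep}
The vector $\eta=\sum_{j,k}\eta_{jk}$ lies in $L^{*}$, and $\omega_{V}(A)$ acts on $\C[D^{g}]$ as
\[h(A)^{m}\prod_{0\leq k<j}\overline{\gamma(M_{j}\otimes N_{k})}\prod_{1\leq k<j}\lambda\big(Q_{A}(\eta_{jk})\big)\cdot R_{A,\eta}.\]
\end{prop}

\begin{proof}
The module $M_{j}\otimes\pi^{k}N_{k}$ is even, since $M_{j}$ is even and $\pi^{k}N_{k}$ is integral. By Eq. \eqref{etajk}, $\eta_{jk}$ lies in its dual for $B_{A}$, which is $M_{j}^{*}\otimes N_{k}\subseteq L^{*}$.

Let $P'$ be the sum of the $M_{j}\otimes N_{k}$ with $k\geq1$ and $j\leq k$. Let $P''$ be the sum of the even module $M\otimes N_{+}$ and of the $M_{j}\otimes N_{k}$ with $1\leq k<j$. Then $\eta$ satisfies Eq. \eqref{wu}, and Theorem \ref{local} shows that $\omega_{V}(A)$ acts as
\[\overline{\gamma(V\otimes\mu(A))}\,\gamma(P')\prod_{1\leq k<j}\lambda\big(Q_{A}(\eta_{jk})\big)\cdot R_{A,\eta}.\]
By the choice of $N_{0}$, the virtual space $N=\sum_{k\geq0}(N_{k})_{F}$ has the same dimension and determinant as $\mu(A)$. Repeated use of the formula for $\gamma(\langle st\rangle)$ gives $\gamma(N)=h(A)\gamma(\mu(A))$. Eq. \eqref{tensor} then yields
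\[\gamma(V\otimes\mu(A))=h(A)^{m}\gamma(V\otimes N)=h(A)^{m}\prod_{j,k\geq0}\gamma(M_{j}\otimes N_{k}).\]
After cancelling $\gamma(P')$ we are left with the pairs with $k<j$ and with the pair $j=k=0$. The latter contributes 1, because $M_{0}\otimes\langle s\rangle$ is even and unimodular for every unit $s$.
\end{proof}

For odd $p$ we may take $M=\langle1\rangle$, and then $\omega_{V}(A)e_{0}=h(A)e_{0}$. Eq. \eqref{cocycle} gives the following explicit form of the well-known splitting, which for $g=1$ is that of \cite{Ku}.

\begin{cor}\label{split}
For odd $p$ the sign $h(A)$ depends only on $A$, and on $Sp_{2g}(\OO)$ we have $\sigma_{F}(A,B)=h(A)h(B)h(AB)$.
\end{cor}

The \emph{local Weil representation} on $\C[D^{g}]$ is the representation $\rho_{D}(A)=h(A)^{m}\omega_{V}(A)$ of $Sp_{2g}(\OO)$ if $p$ is odd, and the representation $\rho_{D}(A,\theta)=\theta^{m}\omega_{V}(A)$ of its double cover if $p=2$. For a symmetric matrix $s$ and $\delta\in D^{g}$, put $q_{s}(\delta)=\sum_{i}s_{ii}q(\delta_{i})+\sum_{i<l}s_{il}(\delta_{i},\delta_{l})$. With $\theta=1$, Proposition \ref{sep} gives the usual formulae
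\begin{equation}\label{gens}
\begin{gathered}
\rho_{D}\mat{1}{b}{0}{1}e_{\delta}=\lambda(q_{b}(\delta))e_{\delta},\qquad\rho_{D}\mat{a}{0}{0}{d}e_{\delta}=\frac{\gamma(D)}{\gamma(D(\det a))}e_{d\delta},\\
\rho_{D}\mat{0}{-1}{1}{0}e_{\delta}=\frac{\overline{\gamma(D)}^{g}}{|D|^{g/2}}\sum_{\beta\in D^{g}}\lambda(-(\delta,\beta))e_{\beta},
\end{gathered}
\end{equation}
where $D(t)$ is $D$ with the form $tq$. These matrices generate the symplectic group of the local ring $\OO$. In view of Lemma \ref{lift}, $\rho_{D}$ is thus defined for every $D$, and depends only on $D$ and $\lambda\circ q$.

\begin{cor}\label{level}
Suppose that $p$ is odd or $m$ is even, and that $\pi^{n}q=0$ with $n\geq1$. Then $\rho_{D}$ is a representation of $Sp_{2g}(\OO/\pi^{n})$.
\end{cor}

\begin{proof}
A matrix which is congruent to 1 modulo $\pi^{n}$ is the product of a lower unipotent, a block diagonal, and an upper unipotent matrix with the same property. The first factor is conjugate to one of the third kind, so that all three act trivially by Eq. \eqref{gens}.
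\end{proof}

\section{The General Formula over Number Fields \label{Glob}}

In this section we multiply the local results together, and then translate the formula to the metaplectic group used for modular forms.

\medskip

Let $K$ be a number field with different $\mathfrak{d}$, and put $\e_{K}=\e\circ\Tr_{K/\Q}$. A finite quadratic module $D$ over $\OO_{K}$ is defined as in Section \ref{Pre}, with $q$ taking values in $K/\mathfrak{d}^{-1}$ (see \cite{Boy}). It is the orthogonal sum of its primary parts $D_{v}$. At each prime $v$ we apply Section \ref{Jor} to $F=K_{v}$ and to $D_{v}$ with the form $\partial q$, for which $\lambda\circ\partial q=\e_{K}\circ q$.

Let $Mp_{2g}(\OO_{K})$ be the group of pairs $(A,\theta)$, where $A\in Sp_{2g}(\OO_{K})$ and $\theta=(\theta_{v})_{v|2}$ is a family of signs, multiplied by means of the cocycles $\sigma_{K_{v}}$. The \emph{Weil representation} of this group on $\C[D^{g}]$ is $\rho_{D}=\bigotimes_{v}\rho_{D_{v}}$. It involves only the product of those $\theta_{v}$ for which $\dim D_{v}/\pi D_{v}$ is odd, so that it factors through a cover of degree at most 2.

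Fix $A$. For every $v$ with $D_{v}\neq0$, choose an even lattice $\bigoplus_{j}M_{j}$ with discriminant form $D_{v}$, as well as Jordan components $N_{k}$ of $A$. We suppress the dependence on $v$ of these modules, of their ranks, and of the vectors $\eta_{jk}$ from Eq. \eqref{etajk}. Let $\eta\in D^{g}$ be the element whose $v$-part is the class of $\sum_{j,k}\eta_{jk}$. It is supported on the primes over 2.

\begin{thm}\label{main}
Let $D$ be a finite quadratic module over $\OO_{K}$, let $g\geq1$, and let $(A,\theta)\in Mp_{2g}(\OO_{K})$ with $A=\mat{a}{b}{c}{d}$. For $\delta\in D^{g}$, the vector $\rho_{D}(A,\theta)e_{\delta}$ equals
\[\frac{\prod_{v}\xi_{v}}{\sqrt{|cD^{g}|}}\sum_{\beta\in\eta+cD^{g}}\e_{K}\big(q_{a^{t}c}(\alpha)+(a\alpha,\eta)+(b\delta,\beta)+q_{b^{t}d}(\delta)\big)e_{\beta+d\delta},\]
where $\beta=\eta+c\alpha$ and $v$ runs over the primes with $D_{v}\neq0$. For $v\nmid2$ we have
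\[\xi_{v}=\prod_{\substack{0\leq k<j\\ j-k\ \mathrm{odd}}}\kappa(M_{j})^{n_{k}}\kappa(N_{k})^{m_{j}}\mathfrak{g}_{v}^{-m_{j}n_{k}},\]
and for $v|2$ we have
\[\xi_{v}=\big(\theta_{v}h_{v}(A)\big)^{m}\prod_{0\leq k<j}\overline{\gamma(M_{j}\otimes N_{k})}\prod_{1\leq k<j<k+v(2)}\lambda\big(Q_{A}(\eta_{jk})\big).\]
The last product is empty if $v$ is unramified. If $K_{v}=\Q_{2}$ then
\[\xi_{v}=\big(\theta_{v}h_{v}(A)\big)^{m}\prod_{0\leq k<j}\big(\kappa(M_{j})^{n_{k}}\kappa(N_{k})^{m_{j}}\big)^{j-k}\zeta_{8}^{-t(M_{j})t(N_{k})},\]
and the $v$-part of $\eta$ is the class of $\frac{1}{2}\sum_{k\geq1}w_{k}$, where $w_{k}$ is a characteristic vector of the unimodular lattice $M_{k}\otimes N_{k}$.
\end{thm}

\begin{proof}
Apply Proposition \ref{sep} at every $v$. The tensor product of the operators $R_{A,\eta}$ is the displayed sum divided by $\sqrt{|cD^{g}|}$. For $v|2$ the remaining scalar is the asserted $\xi_{v}$, since $\eta_{jk}=0$ for $j-k\geq v(2)$. For $v\nmid2$, the sign $h(A)^{m}$ in the definition of $\rho_{D_{v}}$ cancels the one in Proposition \ref{sep}. Now $M_{j}\otimes N_{k}$ is $\pi^{j-k}$-modular of rank $m_{j}n_{k}$, with sign $\kappa(M_{j})^{n_{k}}\kappa(N_{k})^{m_{j}}$, so that Eq. \eqref{oddval} gives the value of $\xi_{v}$. Over $\Z_{2}$ its oddity is $t(M_{j})t(N_{k})$, because traces of diagonal matrices multiply and a tensor product with an even factor is even. Hence Eq. \eqref{twoval} gives the last formula. These evaluations extend to the virtual lattice $N_{0}$ by multiplicativity. Finally, over $\Z_{2}$ only the vectors $\eta_{kk}$ can be non-zero, and Eq. \eqref{etajk} says that $B_{A}(2\eta_{kk},z)\equiv B_{A}(z,z)$ modulo 2 on $M_{k}\otimes N_{k}$. This means that $2\eta_{kk}$ is characteristic.
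\end{proof}

The dyadic Weil indices in Theorem \ref{main} are computed from Eq. \eqref{twoval} and the trace form, and Eq. \eqref{tensor} reduces them to $\gamma(M_{j})$, $\gamma(N_{k})$, $\gamma(\langle1\rangle)$, and a Hilbert symbol. The formula can also be applied over function fields, including those of characteristic 2. Indeed, the ring $\mathbb{F}_{p^{f}}[t]/t^{n}$ is $\OO/\pi^{n}$ for a sufficiently ramified $F$, and in characteristic 2 the pairing on $D$ is alternating, so that $m$ is even. By Corollary \ref{level}, Eq. \eqref{gens} defines a representation of the symplectic group of this ring, which is evaluated by lifting the matrix to $\OO$.

\medskip

In the theory of modular forms, an element of $Mp_{2g}(\R)$ is a pair $(A,\varphi)$, where $\varphi$ is a holomorphic square root of $\det(c\tau+d)$ on the Siegel upper half-space. Put
\[\epsilon(\varphi)=\lim_{t\to\infty}\frac{\varphi(it1_{g})}{|\varphi(it1_{g})|},\qquad\theta(\varphi)=\zeta_{8}^{r(A)-1+\sgn x(A)}\,\overline{\epsilon(\varphi)}.\]
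The leading coefficient of $\det(itc+d)$ is a positive multiple of $i^{r(A)}x(A)$, so that $\theta(\varphi)=\pm1$.

\begin{prop}\label{modular}
The map $(A,\varphi)\mapsto(A,\theta(\varphi))$ is an isomorphism between the two models of $Mp_{2g}(\R)$. Suppose that the ranks $m$ have the same parity at all the primes over 2, as they do when $D$ comes from an even $\OO_{K}$-lattice. Then the substitution
\[\prod_{v|2}\theta_{v}=\prod_{\iota}\theta(\varphi_{\iota})\prod_{v\nmid2}h_{v}(A)\]
turns the formula of Theorem \ref{main} into a representation of the group of families $(A,(\varphi_{\iota})_{\iota})$, where $A\in Sp_{2g}(\OO_{K})$, $\iota$ runs over the real places of $K$, and $(\iota(A),\varphi_{\iota})\in Mp_{2g}(\R)$.
\end{prop}

By Lemma \ref{unit}, $h_{v}(A)=1$ unless $v$ divides all the minors of $c$ of size $r(A)$.

\begin{proof}
Consider the Gaussians $G_{\tau}(z)=\e(\frac{1}{2}z^{t}\tau z)$ on $\R^{g}$. It is classical (see \cite{LV}) that $\rr(A)G_{\tau}=J(\tau)G_{A\tau}$ for some scalar $J(\tau)$. Evaluating Eq. \eqref{rao} at $z=0$ shows that $J$ is holomorphic, and that the argument of $J(it1_{g})$ tends to 0 as $t\to\infty$. Unitarity gives $|J\varphi|=1$, so that $J\varphi$ is the constant $\epsilon(\varphi)$. The operator $\theta(\varphi)\omega_{\langle1\rangle}(A)=\overline{\epsilon(\varphi)}\rr(A)$ therefore takes $G_{\tau}$ to $\varphi(\tau)^{-1}G_{A\tau}$. Hence it is multiplicative in $(A,\varphi)$, which proves the first assertion.

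For $A$ and $B$ in $Sp_{2g}(K)$ and any place $v$, the sign $\sigma_{K_{v}}(A,B)$ is the Weil index of the virtual space $\ell(A,B)+\mu(AB)-\mu(A)-\mu(B)$, which is defined over $K$. The product of these signs over all the places is thus 1, by the reciprocity law in \cite[\S30]{W}. With Corollary \ref{split}, this shows that the two sides of the substitution obey the same multiplication rule.
\end{proof}

For $K=\Q$ and $g=1$, Eq. \eqref{gens} and Milgram's formula identify the representation in Proposition \ref{modular} with the representation $\rho_{M}$ of \cite{Z}. For totally complex $K$ there are no real places, and one gets a representation of $Sp_{2g}(\OO_{K})$ itself even when $m$ is odd. This is the phenomenon behind the Kubota symbol of \cite{Ku}.

\section{Larger Subgroups of $Sp(M\times M)$ \label{Theta}}

In this section we return to $\Z$-lattices, and allow the blocks of $A$ to be arbitrary endomorphisms of the lattice.

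\medskip

Let $M$ be a $\Z$-lattice of rank $m$, even or odd, and put $M_{p}=M\otimes\Z_{p}$, $D=D_{M}$, and $\Delta_{M}=|D|$. Let $\Theta(M)$ be the subgroup of $Sp(M\times M)$ which preserves the parity of the inner product of the two coordinates. By Section \ref{Loc}, it consists of exactly those $A$ whose operators $\rr_{p}(A)$ preserve $\C[D_{M_{p}}]$ for all $p$. Choosing dual bases in the two factors of $M_{\Q}\times M_{\Q}$ turns $A$ into an element of $Sp_{2m}(\Q)$, and turns Eq. \eqref{rao} into the operator attached to $V=\langle1\rangle$ in genus $m$. This defines $r(A)$ and $x(A)$, as well as the double cover of $Sp(M\times M)$ inside $Mp_{2m}(\R)$.

For $A\in\Theta(M)$, let $P'_{p}\oplus P''_{p}$ be a splitting of the module $P_{A}$ at $p$. For odd $p$ we can take $\eta=0$ in Theorem \ref{local}, and for almost all $p$ we can take $P'_{p}=0$. Let $\eta$ be the vector from that theorem for $p=2$, and define $R_{A,\eta}$ on $\C[D]$ with $\e$ in place of $\lambda$.

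\begin{thm}\label{theta}
The formula
\[\widetilde{\rho}_{M}(A,\theta)=\theta\,\zeta_{8}^{1-r(A)-\sgn x(A)}\,\chi_{2}\big(Q_{A}(\eta'')\big)\prod_{p}\gamma(P'_{p})\cdot R_{A,\eta}\]
defines a representation of the double cover of $\Theta(M)$. If $M$ is even then its pull-back to $Mp_{2}(\Z)$ is $\rho_{M}$.
\end{thm}

\begin{proof}
Put $\rr_{f}(A)=\bigotimes_{p}\rr_{p}(A)$, acting on $\C[D]$. By Eq. \eqref{leray} its cocycle is $\prod_{p}\gamma_{p}(\ell(A,B))$. The reciprocity law equates this with $\gamma_{\R}(\ell(A,B))$, which is the cocycle of the real operators $\rr_{\infty}(A)$. Hence $z\rr_{\infty}(A)\mapsto z\rr_{f}(A)$, for scalars $z$, is a homomorphism. The pair $(A,\theta)$ is the operator $\theta\overline{\gamma_{\R}(\mu(A))}\rr_{\infty}(A)$, and Theorem \ref{local} shows that its image is the asserted one.

The group $Mp_{2}(\R)$ acts by the operators $\theta^{m}\omega_{M_{\R}}(A)$, which lie in $Mp_{2m}(\R)$ since $Mp_{2}(\R)$ is perfect. The standard generators $T$ and $S$ of $Mp_{2}(\Z)$ act as $\rr_{\infty}(T)$ and $\zeta_{8}^{-\sgn M}\rr_{\infty}(S)$. For even $M$ their images are $\rr_{f}(T)=\rho_{M}(T)$ and $\zeta_{8}^{-\sgn M}\rr_{f}(S)=\rho_{M}(S)$.
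\end{proof}

If $(M,M)\subseteq2\Z$ then $\Theta(M)$ is all of $Sp(M\times M)$. The full group also acts when $\Delta_{M}$ is odd, since the prime 2 can then be discarded. For an odd prime $p$, consider the lattice $M_{p}^{\flat}=\sum_{i\geq0}(p^{-i}M_{p}\cap p^{i}M_{p}^{*})$. It is obtained by multiplying the $p^{j}$-modular component of $M_{p}$ by $p^{-\lfloor j/2\rfloor}$, so that its discriminant group $D^{\flat}$ is a vector space over $\mathbb{F}_{p}$, say of dimension $n$. Every $A\in Sp(M\times M)$ preserves $M_{p}^{\flat}\times M_{p}^{\flat}$. Let $\overline{A}\in Sp_{2n}(\mathbb{F}_{p})$ be its matrix on $D^{\flat}\times D^{\flat}$, in bases which are dual for $p(\cdot,\cdot)$, and let $P_{p}^{\flat}$ be the module $P'$ of Theorem \ref{local} for the lattice $M_{p}^{\flat}$. Set
\[s_{p}(A)=\bigg(\frac{x(\overline{A})}{p}\bigg)\zeta_{8}^{(p-1)r(\overline{A})}\,\overline{\gamma(P_{p}^{\flat})}.\]

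\begin{prop}\label{odd}
Let $M$ be even, with $\Delta_{M}$ odd. Then $A\mapsto\bigotimes_{p|\Delta_{M}}s_{p}(A)\gamma(P'_{p})R_{A,0}$ is a representation of $Sp(M\times M)$ which extends $\rho_{M}$.
\end{prop}

\begin{proof}
Let $E$ be the discriminant form of the $\Z_{p}$-lattice $\langle p\rangle$. By Corollary \ref{level}, $\rho_{E}$ is a representation of $Sp_{2n}(\mathbb{F}_{p})$. Our bases identify $\C[D^{\flat}]$ with $\C[E^{n}]$, compatibly with the operators in Eq. \eqref{heis}. These operators act irreducibly, so that $\rho_{E}(\overline{A})=s\,\rr_{p}(A)$ on $\C[D^{\flat}]$ for some scalar $s$.

Lift $\overline{A}$ to $\Z_{p}$ by lifting each factor in $\overline{A}=A_{1}S_{r}A_{2}$. The only Jordan component of the lift is $N_{0}$, with rank $r(\overline{A})$ and determinant congruent to $x(\overline{A})$. Comparing the coefficients of $e_{0}$ in the images of $e_{0}$, by Proposition \ref{sep} and Theorem \ref{local}, we find that $s=s_{p}(A)$. Thus the cocycle of $s_{p}\rr_{p}$ is trivial, and on $\C[D_{M_{p}}]$ this representation is the asserted factor. On $Mp_{2}(\Z)$ the tensor product differs from $\rho_{M}$ by a character. This character is trivial on $T$, which generates the Abelianization.
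\end{proof}

\section{The Full Symplectic Group \label{Full}}

In this section we show that the two cases just found are the only ones in which the conjecture from Section 7 of \cite{Z} holds.

\medskip

Let $M$ be even, and put $\Lambda=M\times M$, $G=Sp(\Lambda)$, and $H=D\times D$. By Eq. \eqref{heis}, the class $[w]$ of $U(w)$ in $PGL(\C[D])$ depends only on $w\in H$, and this embeds $H$ in $PGL(\C[D])$. We say that a homomorphism $\Pi$ from a subgroup of $G$ to $PGL(\C[D])$ is \emph{of Weil type} if $\Pi(A)[w]\Pi(A)^{-1}=[Aw]$ for all $A$ and $w$. By Eq. \eqref{leray}, any tensor product of local Weil representations, however normalized, has this property.

The group $H$ is its own centralizer in $PGL(\C[D])$. Indeed, an element of the centralizer commutes with the operators $U(w)$ up to a character of $H$. Every character arises in this way from an element of $H$, and the $U(w)$ act irreducibly.

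Let $d_{1}|\cdots|d_{m}$ be the elementary divisors of a Gram matrix of $M$. Choose bases $x_{i}$ of $M\times0$ and $y_{i}$ of $0\times M$ with $\langle x_{i},y_{i}\rangle=d_{i}$ and $\langle x_{i},y_{l}\rangle=0$ for $i\neq l$. Let $\Lambda_{0}$ and $\Lambda_{1}$ be spanned by the pairs $x_{i},y_{i}$ with odd and with even $d_{i}$ respectively. The number of odd $d_{i}$ is even, since the Gram matrix is alternating modulo 2. For $w\in\Lambda$, let $t_{w}$ be the transvection $z\mapsto z+\langle w,z\rangle w$. As $d_{m}$ times the inverse Gram matrix is integral and symmetric,
\begin{equation}\label{Tn}
T^{d_{m}}\text{ is a product of powers of the }t_{x_{i}}\text{ and the }t_{x_{i}+x_{l}}.
\end{equation}

\begin{lem}\label{trans}
If $\Lambda_{0}\neq0$ then a homomorphism $\Pi$ of Weil type on $G$ is trivial on $t_{w}$ for every $w\in\Lambda$.
\end{lem}

\begin{proof}
The transvections lie in the kernel $G_{0}$ of the action of $G$ on $H$. On $G_{0}$ we have $\Pi(A)=[\psi(A)]$, where $\psi:G_{0}\to H$ is a homomorphism with $\psi(BAB^{-1})=B\psi(A)$ for $B\in G$. Taking $B=-1$ gives $2\psi=0$.

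Fix $w\in\Lambda_{1}$. For $u\in\Lambda_{0}$, the element $E_{u}=t_{u+w}t_{u}^{-1}t_{w}^{-1}$ sends $z$ to $z+\langle u,z\rangle w+\langle w,z\rangle u$. It follows that $E_{u}E_{u'}=E_{u+u'}t_{w}^{\langle u,u'\rangle}$, so that $f(u)=\psi(E_{u})$ satisfies
\[f(u+u')=f(u)+f(u')+\langle u,u'\rangle\psi(t_{w}).\]
If $u\notin2\Lambda_{0}$, choose $u'\in\Lambda_{0}$ with $l=\langle u,u'\rangle$ odd. Conjugation by $t_{u}\in G_{0}$ takes $E_{u'}$ to $E_{u'+lu}$. Hence
\[f(u')=f(u'+lu)=f(u')+f(u)+\psi(t_{w}),\]
and $f(u)=\psi(t_{w})$. Both $d_{1}$ and $d_{2}$ are odd, so this applies to $x_{1}$, $x_{2}$, and $x_{1}+x_{2}$. Since $\langle x_{1},x_{2}\rangle=0$ we get $\psi(t_{w})=2\psi(t_{w})=0$. Then $f$ is additive and vanishes on a basis, so that $f=0$.

Finally, $t_{u}$ commutes with $Sp(\Lambda_{1})$, which fixes no non-zero element of the 2-torsion subgroup $\frac{1}{2}\Lambda_{1}/\Lambda_{1}$ of $H$. Hence $\psi(t_{u})=0$, and therefore $\psi(t_{u+w})=0$.
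\end{proof}

\begin{thm}\label{conj}
For an even lattice $M$ the following are equivalent.
\begin{itemize}
\item[$(i)$] $\rho_{M}$ extends to a representation of a double cover of $Sp(M\times M)$ whose projectivization is of Weil type.
\item[$(ii)$] The projectivization of $\rho_{M}$ extends to a homomorphism of Weil type on $Sp(M\times M)$.
\item[$(iii)$] $\Delta_{M}$ is odd, or $(M,M)\subseteq2\Z$.
\end{itemize}
If $(iii)$ fails and $4|\Delta_{M}$ then $Sp(M\times M)$ has no homomorphism of Weil type at all.
\end{thm}

\begin{proof}
Theorem \ref{theta} and Proposition \ref{odd} show that $(iii)$ implies $(i)$, and clearly $(i)$ implies $(ii)$. Suppose that $(iii)$ fails, so that $\Lambda_{0}$ and $\Lambda_{1}$ are both non-zero, and let $\Pi$ be of Weil type on $G$.

The parity of the inner product of the two coordinates of an element of $\Lambda$ depends only on its component in $\Lambda_{0}$. Hence $Sp(\Lambda_{1})\subseteq\Theta(M)$, and Theorem \ref{theta} provides a second homomorphism $\Pi_{0}$ of Weil type on $Sp(\Lambda_{1})$. On this group we have $\Pi(A)=[k(A)]\Pi_{0}(A)$, where $k(AB)=k(A)+Ak(B)$.

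Put $n=d_{m}$ and $x=x_{m}$, which we also view as a vector of $M$. The operator of $t_{x}$ in Theorem \ref{theta} multiplies $e_{\delta}$ by $\e\big(\frac{(x,\delta)^{2}}{2}\big)=(-1)^{(x,\delta)}$, so that $\Pi_{0}(t_{x})=[\frac{x}{2}]$. Lemma \ref{trans} thus gives $k(t_{x})=\frac{x}{2}\neq0$. Now $t_{x}=C^{n}$, where $C\in Sp(\Lambda_{1})$ is the map $z\mapsto z+\frac{1}{n}\langle x,z\rangle x$. Let $l=\langle x,k(C)\rangle\in\Z/n\Z$. Since $nH=0$ and $(C-1)^{2}=0$, we have
\[\frac{x}{2}=\sum_{i=0}^{n-1}C^{i}k(C)=\binom{n}{2}(C-1)k(C)=(n-1)l\,\frac{x}{2},\]
so that $l$ is odd. If $B\in Sp(\Lambda_{1})$ commutes with $C$ then $(B-1)k(C)=(C-1)k(B)$ is a multiple of $\frac{x}{n}$. Taking $B=-1$ on $\Lambda_{1}$ and looking at the coefficient of $y_{m}$, we get $n|2l$. Hence $4\nmid n$. If $d_{m-1}$ were even, we could take for $B$ the map
\[z\mapsto z+\frac{\langle x_{m-1},z\rangle x+\langle x,z\rangle x_{m-1}}{d_{m-1}},\]
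and the coefficient of $x_{m-1}$ would give $d_{m-1}|l$, which is impossible. So $d_{m-1}$ is odd and $4\nmid\Delta_{M}$. This proves the last assertion.

In the remaining case the 2-part of $D$ is generated by an element $\delta$ of order 2, and $\delta^{2}\in\frac{1}{2}+\Z$ by non-degeneracy. As $n\equiv2$ modulo 4, the operator $\rho_{M}(T^{n})$ fixes $e_{0}$ and negates $e_{\delta}$. But $\Pi(T^{n})=1$ by Eq. \eqref{Tn} and Lemma \ref{trans}. Hence $(ii)$ fails.
\end{proof}

The conjecture remains false when nothing at all is required of the extension.

\begin{prop}\label{E7}
For the root lattice $M=E_{7}$, the representation $\rho_{M}$ does not extend to any projective representation of $Sp(M\times M)$.
\end{prop}

\begin{proof}
Here $d_{1}=\cdots=d_{6}=1$ and $d_{7}=2$, and $\rho_{M}(T^{2})$ has the eigenvalues $1$ and $-1$. We show that every homomorphism $\Pi:G\to PGL_{2}(\C)$ is trivial on $T^{2}$.

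Let $SL_{6}(\Z)\subseteq G$ act on $x_{1},\ldots,x_{6}$, and dually on $y_{1},\ldots,y_{6}$. The alternating group on 6 letters is simple and does not embed in $PGL_{2}(\C)$, so that the even permutation matrices lie in $\ker\Pi$. Hence all the elementary matrices with off-diagonal entry 1 have the same image. Each of them is the commutator of two others, and therefore $SL_{6}(\Z)\subseteq\ker\Pi$.

For $u$, $u'$, and $u''$ in $M\times0$ we have
\[t_{u+u'+u''}t_{u}t_{u'}t_{u''}=t_{u+u'}t_{u+u''}t_{u'+u''}.\]
For the triple $x_{1},x_{2},x_{3}$ the seven transvections are conjugate under $SL_{6}(\Z)$, so that their common image is trivial. Thus $t_{x_{i}}\in\ker\Pi$ for $i\leq6$. Next, if $\langle u,w\rangle=\pm1$ then $t_{u}t_{w}t_{u}=t_{w}t_{u}t_{w}$, so that $t_{u}$ and $t_{w}$ are conjugate. Hence $\ker\Pi$ contains $t_{y_{i}}$ for $i\leq6$, and then $t_{u}$ for every $u\in M\times0$ with a 1 among its first six coordinates. The relation for the triple $x_{1},x_{2},x_{7}$ now gives $t_{x_{7}}\in\ker\Pi$, and Eq. \eqref{Tn} completes the proof.
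\end{proof}

The Weil type condition cannot simply be dropped from Theorem \ref{conj}, because accidental extensions exist. Let $M$ be the sum of one hyperbolic plane and of two hyperbolic planes scaled by 2. Then $\rho_{M}$ is the representation of $SL_{2}(\mathbb{F}_{2})$ whose character takes the values $16$, $4$, and $1$ on the elements of order 1, 2, and 3. The action of $G$ on $\Lambda/2\Lambda$ modulo its radical maps $G$ onto $Sp_{4}(\mathbb{F}_{2})$. This group can be identified with the symmetric group on 6 letters so that $T$ becomes a transposition. The sum of the representations with partitions $(6)$, $(1^{6})$, $(4,2)$, and $(3,3)$ then restricts to $\rho_{M}$, although condition $(iii)$ fails.

\end{document}
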